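# Perfect state transfer on two-dimensional linear groups, without characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantangi and Sin proved that $\mathrm{GL}(2,q)$, $\mathrm{GU}(2,q)$ and $\mathrm{SL}(2,q)$, for $q$ odd, have nontrivial connected normal Cayley graphs with perfect state transfer. For $q\equiv3\pmod 4$ they found such a graph in the orbital scheme of $\mathrm{GL}(2,q^2)$ on the cosets of $\mathrm{GL}(2,q)$. We give a short proof of both theorems that uses no representation theory. Three of the four families need only a subgroup index divisible by 4. The fourth needs only the number of solutions of a linear equation in one variable. The proof extends the second theorem to all odd $q$.

## 1. Introduction

A graph with adjacency matrix $A$ has *perfect state transfer* (PST) from a vertex $a$ to a vertex $b\ne a$ at time $\tau$ if $\exp(-i\tau A)e_a$ is a scalar multiple of $e_b$. Call a graph a *nontrivial PST graph* if it is connected, it admits PST, and its complement is not a disjoint union of copies of $K_2$.

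Let $H\le G$ be finite groups, and let $S\subseteq G\setminus H$ be an inverse-closed union of double cosets $HgH$. Write $X(S)$ for the graph on $G/H$ in which
$$xH\sim yH\iff x^{-1}y\in S.$$
The group $G$ acts on $X(S)$ by left multiplication. If $H=1$ and $S$ is closed under conjugation, then $X(S)$ is a *normal Cayley graph* on $G$. If $G=\mathrm{GL}(2,q^2)$ and $H=\mathrm{GL}(2,q)$, the graphs $X(S)$ are, by definition, those *belonging to the orbital scheme* $G/\!/H$. (Gow [5] proved that this scheme is commutative. We do not use that fact.)

**Theorem 1.** *Let $q$ be an odd prime power. Each of $\mathrm{GL}(2,q)$, $\mathrm{GU}(2,q)$ and $\mathrm{SL}(2,q)$ has a normal Cayley graph that is a nontrivial PST graph.*

**Theorem 2.** *Let $q$ be an odd prime power. Some graph belonging to $\mathrm{GL}(2,q^2)/\!/\mathrm{GL}(2,q)$ is a nontrivial PST graph.*

### Previous work

Theorem 1, and Theorem 2 for $q\equiv 3\pmod 4$, are the main results of Pantangi and Sin [7, Theorems 1.1 and 1.2]. We follow the statements and numbering of their arXiv version.

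Their proof applies Coutinho's spectral criterion for PST [3]. For Theorem 1 they compute eigenvalues from the character tables of the three groups, and treat $\mathrm{GL}(2,3)$ separately. For Theorem 2 they use Gow's description of the double cosets and evaluate sums of induced characters over cosets. I know of no other proof. Árnadóttir and Guo [2] have since shown that, for $q\ge5$, the $\mathrm{SL}(2,q)$ graph of [7] is not a Cayley graph of any abelian group.

### What is new

Sections 2–4 prove both theorems completely. They use no characters, no classification of conjugacy classes or double cosets, and no cited criterion for PST. No value of $q$ needs separate treatment.

* For $\mathrm{SL}(2,q)$ we keep the graph of [7]. We replace the character computation by a cubic identity, proved by counting, which gives the eigenvalues and connectivity together.
* For the other three families we use simpler graphs than those of [7]. This removes the hypothesis $q\equiv3\pmod4$ from Theorem 2. Both theorems assert existence, and we do not analyse the particular graphs chosen in [7] for these three families.

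Section 5 is not needed for either theorem. It shows that the complements can also be made connected, apart from the case $\mathrm{SL}(2,3)$, and that Theorem 2 fails for every even $q$.

Several ingredients are known. Adding a matching to a graph whose eigenvalues are multiples of 4 is a device used in [7]. The graphs of Section 3 are joins of perfect matchings, so their PST is also a case of [1, Theorem 9], and two of them are drawn in [2, Figure 1]. Our observation is that they occur in the required schemes. Reading connectivity from an identity $f(A)=J$ is an idea of Hoffman [6]. Throughout, $J$ denotes an all-ones matrix.

## 2. Adding a matching

**Lemma 3.** *Let $z$ be a central element of $G$ with $z\notin H\cup S$ and $z^2\in H$. If every eigenvalue of $X(S)$ lies in $4\mathbb Z$, then $X(S\cup zH)$ has PST from each vertex $xH$ to $zxH$ at time $\pi/2$.*

*Proof.* Let $A$ be the adjacency matrix of $X(S)$, and let $T$ be the permutation matrix of its automorphism $xH\mapsto zxH$. Then $AT=TA$ and $T^2=I$. The set $zH$ is an inverse-closed double coset disjoint from $H\cup S$, and $X(S\cup zH)$ has adjacency matrix $A+T$.

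By hypothesis $\exp(-i\pi A/2)=I$. Since $\exp(-itT)=(\cos t)I-i(\sin t)T$, we get
$$\exp\bigl(-i\pi(A+T)/2\bigr)=-iT.\qquad\square$$

## 3. The groups $\mathrm{GL}$ and $\mathrm{GU}$, and the orbital scheme

**Lemma 4.** *Let $H\le K\lneq G$ with $4\mid[K:H]$. Let $z\in K\setminus H$ be central in $G$, with $z^2\in H$. Then $X\bigl((G\setminus K)\cup zH\bigr)$ is a nontrivial PST graph.*

*Proof.* The graph $X(G\setminus K)$ is complete multipartite, with $r=[G:K]\ge2$ parts of size $m=[K:H]$. It is therefore connected. Its adjacency matrix $(J_r-I_r)\otimes J_m$ has eigenvalues $(r-1)m$, $-m$ and $0$, so Lemma 3 applies. After the matching is added, the complement has degree $m-2\ge2$. $\square$

**Proof of Theorem 1 for $G=\mathrm{GL}(2,q)$ and $G=\mathrm{GU}(2,q)$.** We write unitary matrices in an orthonormal basis. Both groups then contain
$$w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
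Let $K$ be the kernel of the determinant on $G$. It contains $w$, which has order 4, and it does not contain the second matrix. So Lemma 4 applies with $H=1$ and $z=-I$. Since $K$ is normal, the connection set $(G\setminus K)\cup\{-I\}$ is closed under conjugation. $\square$

**Proof of Theorem 2.** Let $G=\mathrm{GL}(2,q^2)$ and $H=\mathrm{GL}(2,q)$. Let $\omega\in\mathbb F_{q^2}$ be a square root of a nonsquare of $\mathbb F_q$, and put $z=\omega I$. Then $z$ is central, $z\notin H$ and $z^2\in H$.

The normal subgroup $L=\{g\in G:\det g\in\mathbb F_q\}$ contains $H\langle z\rangle$, so $[L:H]$ is even. The quotient $G/L\cong\mathbb F_{q^2}^\times/\mathbb F_q^\times$ is cyclic of even order $q+1\ge4$. Let $K/L$ be its subgroup of order 2. Then $K\neq G$, and $[K:H]=2[L:H]$ is divisible by 4. Apply Lemma 4. $\square$

## 4. The group $\mathrm{SL}$

Let $G=\mathrm{SL}(2,q)$ with $q$ odd, let $H=1$ and $Z=\{\pm I\}$, and put
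$$D=\{g\in G\setminus Z:\operatorname{tr}g=\pm2\}.$$
This set is closed under conjugation, inversion and multiplication by $-I$.

**Lemma 5.** *The graph $X(D)$ has degree $2(q^2-1)$, and its adjacency matrix $A$ satisfies*
$$\bigl(A+2(q+1)I\bigr)\bigl(A-2(q-1)I\bigr)A=\kappa J$$
*for some scalar $\kappa$.*

*Proof.* For $Y\subseteq G$, write $\widehat Y=\sum_{y\in Y}y$ in the group algebra $\mathbb CG$. The matrices $A$ and $J$ represent multiplication by the central elements $\widehat D$ and $\widehat G$.

For each of the $q+1$ one-dimensional subspaces $\ell$ of $\mathbb F_q^2$, let $P_\ell$ be the subgroup of elements acting on $\ell$ as $\pm1$. Each $P_\ell$ is conjugate to
$$P=\left\{\pm\begin{pmatrix}1&t\\0&1\end{pmatrix}:t\in\mathbb F_q\right\},\qquad |P|=2q.$$
An element of $G$ has an eigenvalue $\pm1$ exactly when its trace is $\pm2$. That eigenvalue is then repeated, so the element is either scalar or has exactly one eigenline. Hence
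$$\sum_\ell\widehat{P_\ell}=\widehat D+(q+1)\widehat Z.\tag{1}$$
In particular $|D|=(q+1)(2q-2)$.

Let $B\supseteq P$ be the upper triangular subgroup of $G$, of order $q(q-1)$. The coefficient of $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ in $\widehat P\widehat D$ is $|Pg\cap D|$.

* If $c\ne0$, the elements of $Pg$ are nonscalar and have traces $\pm(a+d+tc)$. Exactly two values of $t$ satisfy $a+d+tc=\pm2$. So the coefficient is $4$.
* If $c=0$, then $Pg\subseteq B$, and $B\cap D=P\setminus Z$. So the coefficient is $2(q-1)$ if $g\in P$, and $0$ otherwise.

Thus $\widehat P\widehat D=4(\widehat G-\widehat B)+2(q-1)\widehat P$. Writing $\equiv$ for congruence modulo the two-sided ideal spanned by $\widehat G$, we have
$$\widehat P\bigl(\widehat D-2(q-1)\bigr)\equiv-4\widehat B.\tag{2}$$

Multiply (2) on the left by $\widehat B$. Since $\widehat B\widehat P=2q\widehat B$ and $\widehat B^2=q(q-1)\widehat B$, the term $-4q(q-1)\widehat B$ cancels from both sides, leaving $\widehat B\widehat D\equiv0$. Multiplying (2) on the right by $\widehat D$ therefore gives
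$$\widehat P\bigl(\widehat D-2(q-1)\bigr)\widehat D\equiv0.$$
By conjugation, the same holds with any $P_\ell$ in place of $P$. Sum over $\ell$, using (1) and $\widehat Z\widehat D=2\widehat D$, to obtain
$$\bigl(\widehat D+2(q+1)\bigr)\bigl(\widehat D-2(q-1)\bigr)\widehat D\equiv0.\qquad\square$$

**Proof of Theorem 1 for $\mathrm{SL}(2,q)$.** The all-ones vector $\mathbf 1$ is an eigenvector of $A$ with eigenvalue $2(q^2-1)$. By Lemma 5, every eigenvalue of $A$ on $\mathbf 1^\perp$ is $-2(q+1)$, $2(q-1)$ or $0$. As $q$ is odd, all four numbers are multiples of 4. By Lemma 3, the normal Cayley graph $\Gamma=X(D\cup\{-I\})$ admits PST.

Applying the identity of Lemma 5 to $\mathbf 1$ shows that $\kappa\neq0$. So any two vertices are joined by a walk of length at most 3 in $X(D)$, and $\Gamma$ is connected. Finally, the complement of $\Gamma$ has degree
$$|G|-|D|-2=(q-2)(q^2-1)-2\ge6.\qquad\square$$

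This completes the proofs of Theorems 1 and 2.

## 5. Two supplements

### Connected complements

The graphs of Section 3 have disconnected complements, which the theorems allow. One can exclude this too, still without characters.

**Proposition 6.** *In every case of Theorems 1 and 2 other than $\mathrm{SL}(2,3)$, the graph can be chosen to have connected complement.*

*Proof.* A graph on $n$ vertices with minimum degree at least $n/2$ is connected. With the last display of Section 4, this settles $\mathrm{SL}(2,q)$ for $q\geq5$.

In the other cases take $G,H,z$ as in Section 3, and put $n=[G:H]$. Let $\Omega$ be the set of one-dimensional subspaces of the underlying plane, taking only the isotropic ones for $\mathrm{GU}$. We use the standard facts that $G$ is 2-transitive on $\Omega$ and that the sizes are as follows.

| Case | Size of $\Omega$ | $n$ |
|---|---|---|
| $\mathrm{GL}(2,q)$ | $q+1$ | $q(q-1)(q^2-1)$ |
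| $\mathrm{GU}(2,q)$ | $q+1$ | $q(q+1)(q^2-1)$ |
| orbital | $q^2+1$ | $q(q+1)(q^2+1)$ |

The group $\det G$ is cyclic of even order. Let $\varepsilon(g)=1$ if $\det g$ is a square in that group, and $\varepsilon(g)=-1$ otherwise. The homomorphism $\varepsilon$ is trivial on $H\langle z\rangle$, so it gives each vertex a sign.

Give each vertex also a *block* of $q+1$ points. In the Cayley cases, the block of $g$ is $\{(p,gp):p\in\Omega\}\subseteq\Omega\times\Omega$. In the orbital case, the block of $gH$ is $gC$, where $C=\mathbb F_q\cup\{\infty\}\subseteq\mathbb F_{q^2}\cup\{\infty\}=\Omega$.

Join two vertices when their signs are opposite and their blocks are disjoint. This graph is $G$-invariant, so it has the form $X(S)$, and $z\notin S$. In the Cayley cases, $S$ consists of the elements of sign $-1$ with no fixed point on $\Omega$, so it is closed under conjugation. We need two facts.

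**(a)** *Blocks of opposite signs meet in $0$ or $2$ points.* By translation, it suffices to consider the blocks of $H$ and $gH$, where $\varepsilon(g)=-1$. Suppose that they meet.

* For $\mathrm{GL}$, the eigenvalues of $g$ then lie in $\mathbb F_q$. They are distinct because $\det g$ is a nonsquare. So $g$ fixes exactly two points.
* For $\mathrm{GU}$, let $\lambda$ be the eigenvalue of $g$ on a fixed isotropic line. The other eigenvalue is $\mu=\lambda^{-q}$. If $\lambda^{q+1}=1$, then $\det g=\lambda^2$ would be a square in $\det G$, the group of $(q+1)$st roots of unity. So $\mu\ne\lambda$ and $\mu^{q+1}\neq1$, which forces the $\mu$-eigenline to be isotropic too.
* In the orbital case, $H$ is transitive on $C$, so after changing $g$ within $HgH$ we may assume that $g$ fixes $\infty$. Then $g$ acts as $t\mapsto at+b$ with $a$ a nonsquare in $\mathbb F_{q^2}$, whence $a\notin\mathbb F_q$. Exactly one $t\in\mathbb F_q$ has $at+b\in\mathbb F_q$.

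**(b)** *The signs of the vertices whose blocks contain two given points, possibly equal, sum to zero.* Any two points of $\Omega$ are fixed by an element of sign $-1$. In a suitable basis, take $\operatorname{diag}(\delta,1)$, or $\operatorname{diag}(\delta,\delta^{-q})$ for $\mathrm{GU}$, where $\delta$ generates the multiplicative group of the field of matrix entries. Choose such an element fixing the two given points, or their second coordinates in the Cayley cases. Left multiplication by it permutes the vertices in question and reverses their signs.

Let $N$ be the vertex–point incidence matrix and $E$ the diagonal matrix of signs, and put $Q=2J-NN^{\mathsf T}$. By (a), the adjacency matrix of $X(S)$ is $(Q-EQE)/4$. By (b), $N^{\mathsf T}EN=0$. Since $N\mathbf 1=(q+1)\mathbf 1$, the columns of $Q$ lie in the column space of $N$, so $QEQ=0$. The nonzero eigenvalues of $X(S)$, with multiplicity, are therefore the numbers $\pm\theta/4$, where $\theta$ runs over the nonzero eigenvalues of $Q$.

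By 2-transitivity,
$$N^{\mathsf T}N=\begin{cases}\dfrac n{q+1}\,I\otimes I+\dfrac n{q(q+1)}\,(J-I)\otimes(J-I)&\text{in the Cayley cases,}\\[2mm](q+1)^2\bigl((q-1)I+J\bigr)&\text{in the orbital case.}\end{cases}$$
Hence $Q$ has eigenvalue $\alpha$ on $\mathbf 1$, and only the eigenvalues $0$ and $-\beta$ on $\mathbf 1^\perp$, where respectively
$$(\alpha,\beta)=(n,\;n/q)\qquad\text{or}\qquad(\alpha,\beta)=\bigl(q(q-1)(q^2-1),\;(q+1)(q^2-1)\bigr).$$

Since $8\mid q^2-1$, both $\alpha$ and $\beta$ are multiples of 16. So $X(S\cup zH)$ has PST by Lemma 3. Since $\alpha>\beta$, the largest eigenvalue $\alpha/4$ of the regular graph $X(S)$ is simple. Thus $X(S)$ is connected, of degree $\alpha/4\le n/4$. The complement of $X(S\cup zH)$ has degree at least $3n/4-2\ge n/2$, so it is connected as well. $\square$

### Even $q$

**Proposition 7.** *If $q$ is even, no graph belonging to $\mathrm{GL}(2,q^2)/\!/\mathrm{GL}(2,q)$ admits PST.*

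*Proof.* Suppose one does. By transitivity we may assume that $U=\exp(-i\tau A)$ sends $e_H$ to $\gamma e_{gH}$, with $g\notin H$. As in [4], since $U$ commutes with the action of $G$, the two vertices have the same stabiliser. So $g$ normalises $H$. Also $Ue_{gH}=\gamma e_{g^2H}$, while $Ue_{gH}=\gamma e_H$ because $U$ is symmetric and unitary. So $g^2\in H$.

Let $\bar g$ be obtained from $g$ by raising each entry to the $q$th power. For $h\in H$ we have $ghg^{-1}\in H$, and so $\bar gh\bar g^{-1}=ghg^{-1}$. Thus $g^{-1}\bar g$ commutes with $\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and its transpose, and is a scalar $c$. From $g^2\in H$ we get $c^2=1$, so $c=1$ in characteristic 2. Then $g\in H$, a contradiction. $\square$
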